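\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cb{{\mathcal B}} \def\ch{{\mathcal H}} \def\ck{{\mathcal K}}
\def\cl{{\mathcal L}} \def\cm{{\mathcal M}} \def\cn{{\mathcal N}}
\def\co{{\mathcal O}}
\def\bc{{\mathbb C}} \def\bn{{\mathbb N}} \def\br{{\mathbb R}} \def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Self-coverings of noncommutative tori and real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
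\maketitle

\begin{abstract}
We determine which noncommutative two-tori admit a non-invertible smooth self-covering. If $\theta$ is neither rational nor quadratic, every unital $*$-endomorphism of the smooth rotation algebra of angle $\theta$ is shown to be an automorphism, with no Diophantine assumption. If $\theta$ is quadratic, a solution of Pell's equation gives a non-invertible self-covering which is locally isometric for a flat Dirac operator. It produces semifinite spectral triples of dimension $2$ on the solenoid and of dimension $3$ on the crossed product of Aiello, Guido and Isola.
\end{abstract}

\section{Introduction}

Spectral triples on crossed products by automorphisms have been constructed under various hypotheses \cite{BMR,HSWZ,Lat,DGL}, and Aiello, Guido and Isola \cite{AGI1,AGI2,AGI} have proposed a procedure for a single unital injective endomorphism, regarded as a self-covering of a noncommutative space.

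Their procedure starts from an expansive endomorphism which preserves the smooth elements. Among the rotation algebras $A_\theta$, they obtain one only for rational $\theta$, when $A_\theta$ is a matrix bundle over an ordinary torus. This leads to the question studied here: does an irrational rotation algebra, the basic example of a noncommutative manifold, have any smooth self-covering other than its diffeomorphisms?

The $C^*$-algebra gives no obstruction. As a consequence of the Elliott--Evans theorem \cite{EE} and of classification, every integer $2\times2$ matrix is the action on $K_1(A_\theta)$ of a unital endomorphism, see \cite{MR}. Smooth non-invertible endomorphisms were found by Kodaka \cite{Kod} for certain quadratic irrationals, and by Mathai and Rosenberg \cite{MR} for all of them. The range of these endomorphisms commutes with a non-trivial projection of $A_\theta$, which is possible only for quadratic $\theta$. The existence of other smooth proper endomorphisms is not decided in those papers, and to our knowledge it has remained open. The results of \cite{CEGJ,Ell} on diffeomorphisms assume invertibility from the start. The question is the analogue for smooth tori of Dixmier's problem on the endomorphisms of the Weyl algebra \cite{Dix}.

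We give a complete answer. \emph{If $\theta$ is irrational and not quadratic, every unital $*$-endomorphism of the smooth algebra $\cl_\theta\subset A_\theta$ is an automorphism} (Theorem \ref{main}). In other words, any two smooth unitaries which satisfy the defining relation of $A_\theta$ generate it, and every smooth element has a rapidly convergent Fourier series in them. Hence an irrational torus has a proper smooth self-covering exactly when it has real multiplication in the sense of Manin \cite{Man}.

The proof has three steps. The first concerns the commutant of the range in the II$_1$ factor generated by $A_\theta$. Its projections are a priori only measurable, so $K$-theory does not apply to them. By comparing $A_\theta$ with a rational rotation algebra, we bound the operator norm of certain ergodic averages in terms of the trace (Proposition \ref{key}). If $\theta$ is not badly approximable, the bound shows at once that the commutant is trivial. If it is, the bound holds at all scales, and shows that the regularizations of a projection in the commutant are almost projections in norm. Its trace is then a multiplier of $\bz+\theta\bz$ (Theorem \ref{commutant}).

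In the second step the commutant is trivial, and the image of the monomial of frequency $g$ is shown to be concentrated near a frequency $Bg$, for a fixed matrix $B$. A Chern number computation gives $\det B=1$. A counting argument then leaves no room for vectors orthogonal to the range, which is therefore weakly dense (Theorem \ref{dense}). These two steps only require the images of the generators to be Lipschitz.

The third step passes from weak density to surjectivity and smoothness of the inverse. It uses a propagation estimate from scattering theory, whose positivity hypothesis is again supplied by the first step.

The last section deals with quadratic $\theta$. The self-coverings of \cite{Kod,MR} consist of several sheets, which in general are dilated by different factors. We use Pell's equation to make all the factors equal (Proposition \ref{pell}). The resulting tower is locally isometric, and we obtain from it a spectral triple of dimension $3$ on the crossed product (Theorem \ref{triple}). Together with the rational case, treated in \cite{AGI}, this settles for which rotation algebras that procedure has a non-invertible smooth endomorphism to act on.

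Finally, we point out two limits of our results. For an endomorphism which is only Lipschitz, we obtain surjectivity under the additional hypothesis, satisfied by coverings of finite Watatani index, that there is a conditional expectation onto the range. Tori of higher dimension are not considered.

\section{Endomorphisms of rotation algebras}

\subsection{Preliminaries}

\textbf{Rotation algebras}. Let $\sigma(x,y)=x_1y_2-x_2y_1$. For $\theta\in\br$, $A_\theta$ is the universal $C^*$-algebra generated by unitaries $u_g$, $g\in\bz^2$, with
$$u_gu_h=e^{\pi i\theta\sigma(g,h)}u_{g+h}.$$
Equivalently, it is universal for the unitaries $u=u_{(1,0)}$, $v=u_{(0,1)}$ and the relation $uv=e^{2\pi i\theta}vu$. The canonical trace is given by $\tau(u_g)=\delta_{g,0}$. We write $\|a\|_2=\tau(a^*a)^{1/2}$ and $\hat a(g)=\tau(u_g^*a)$. The smooth algebra $\cl_\theta$ consists of the elements with rapidly decreasing $\hat a$, and is closed under holomorphic functional calculus.

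We let $A_\theta$ act by left multiplication on $\ch=L^2(A_\theta,\tau)$, and denote by $\cm$ its weak closure. For irrational $\theta$, the algebra $A_\theta$ is simple and $\tau$ is its only tracial state. For $\theta=p/q$ in lowest terms, every irreducible representation $\pi$ has dimension $q$, and the commutation relations give $\Tr\pi(u_g)=0$ unless $g\in q\bz^2$.

\smallskip
\textbf{Lipschitz elements}. Let $X_1,X_2$ be the self-adjoint operators on $\ch$ with $X_ju_g=g_ju_g$. Conjugation by $e^{it\cdot X}$ defines an action $\gamma$ of $\br^2$ on $A_\theta$ and on $\cm$, with $\gamma_t(u_g)=e^{it\cdot g}u_g$. An element $a\in A_\theta$ is Lipschitz if
$$L(a):=\sup_{t\ne0}\frac{\|\gamma_t(a)-a\|}{|t|}<\infty .$$
In this case $d_ja:=[X_j,a]$ belongs to $\cm$ and $\|d_ja\|\le L(a)$. The seminorm $L$ is equivalent to $\|[D,\cdot\,]\|$ for each flat Dirac operator
\begin{equation}\label{dirac}
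D=X_1\otimes\eps_1+\sqrt\nu\,X_2\otimes\eps_2,\qquad \nu>0,
\end{equation}
on $\ch\otimes\bc^2$, where $\eps_1,\eps_2$ are the first two Pauli matrices.

\smallskip
\textbf{$K$-theory}. Let $\theta$ be irrational. The trace is an isomorphism of $K_0(A_\theta)$ onto $\Lambda_\theta:=\bz+\theta\bz$, and two projections over $\cl_\theta$ with the same trace are equivalent through a smooth partial isometry \cite{PV,Rie1,Rie2}. The quantity
$$\mathrm{Ch}(e):=\tau(e\,[d_1e,d_2e])$$
depends only on the $K_0$-class of the smooth projection $e$. It is non-zero on the Powers--Rieffel projection, whose trace is the fractional part of $\theta$ \cite{Con}. The invariance extends to Lipschitz projections. Indeed, by convolution and holomorphic functional calculus, such a projection is a norm limit of smooth projections whose derivatives converge in $\|\cdot\|_2$.

The ring of multipliers
$$\co_\theta:=\{x\in\br:\ x\Lambda_\theta\subset\Lambda_\theta\}$$
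equals $\bz$ unless $\theta$ is quadratic: if $x=m\theta+n$ with $m\ne0$, the condition $x\theta\in\Lambda_\theta$ is a quadratic equation for $\theta$.

\begin{definition}
A unital $*$-endomorphism $\alpha$ of $A_\theta$ is \emph{Lipschitz}, resp.\ \emph{smooth}, if $\alpha(u)$ and $\alpha(v)$ are Lipschitz, resp.\ belong to $\cl_\theta$. It is \emph{irreducible} if $\cn'\cap\cm=\bc$, where $\cn:=\alpha(A_\theta)''$.
\end{definition}

By the Leibniz rule, $\alpha$ is smooth if and only if $\alpha(\cl_\theta)\subset\cl_\theta$. Conversely, a unital $*$-endomorphism of $\cl_\theta$ does not increase spectral radii, hence extends to a smooth endomorphism of $A_\theta$.

Until the end of Section \ref{sec:irr}, $\theta$ is irrational and $\alpha$ is Lipschitz. We set
$$W_g:=\alpha(u_g),\qquad K:=\max\{L(\alpha(u)),L(\alpha(v))\}.$$
Then $L(W_g)\le K|g|_1$, so that $\alpha(\cl_\theta)$ consists of Lipschitz elements. Since $\tau\circ\alpha=\tau$, the $W_g$ are orthonormal in $\ch$. The automorphisms $\beta_g(a):=W_g^*aW_g$ form an action of $\bz^2$, with averages
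$$\Phi_R:=R^{-2}\sum_{g\in Q_R}\beta_g,\qquad Q_R:=\{0,\dots,R-1\}^2 .$$
By the mean ergodic theorem, for $a\in\cm$ the bounded sequence $\Phi_R(a)$ converges in $\|\cdot\|_2$ to an element of $\cn'\cap\cm$. The limit is $\tau(a)$ if $\alpha$ is irreducible.

\subsection{Comparison with a rational rotation algebra}

We compare two rotation algebras by placing the difference of the angles in a representation of the Weyl relations. This is a familiar device, see e.g.\ \cite{HR}.

\begin{lemma}\label{compare}
There is an absolute constant $C_0\geq1$ with the following property. Let $\theta'\in\br$, $\eps=|\theta-\theta'|$, and denote by $u'_g$ the generators of $A_{\theta'}$. There are a unital $*$-homomorphism $\Delta:A_\theta\to A_{\theta'}\otimes\cb(L^2(\br))$ and a unit vector $\Omega\in L^2(\br)$, with vector state $\omega_\Omega$ and rank one projection $P_\Omega$, such that $T:=(\id\otimes\omega_\Omega)\circ\Delta$ satisfies $T(u_g)=e^{-\pi\eps|g|^2/2}u'_g$ and, for every Lipschitz $a$,
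\begin{itemize}
\item[$(1)$] $\|a\|\le\|T(a)\|+C_0\sqrt\eps\,L(a)$,
\item[$(2)$] $\|[1\otimes P_\Omega,\Delta(a)]\|\le C_0\sqrt\eps\,L(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w(z)$, $z\in\br^2$, be the Weyl operators, with $w(z)w(z')=e^{\pi i\sigma(z,z')}w(z+z')$, and let $\Omega$ be the Gaussian vacuum. We have $\omega_\Omega(w(z))=e^{-\pi|z|^2/2}$, and von Neumann's formula
$$P_\Omega=\int_{\br^2}e^{-\pi|z|^2/2}\,w(z)\,dz .$$
Put $\iota(g)=\sqrt\eps\,(g_1,\pm g_2)$, with the sign of $\theta-\theta'$. The unitaries $u'_g\otimes w(\iota(g))$ satisfy the relations of $A_\theta$, so they define $\Delta$. The formula for $T(u_g)$ follows.

$(1)$ Exchanging $\theta$ and $\theta'$ we get a contraction $T':A_{\theta'}\to A_\theta$ with $T'T(u_g)=e^{-\pi\eps|g|^2}u_g$. Hence $T'T=\int\gamma_t\,d\mu(t)$ for a centred Gaussian measure $\mu$ with $\int|t|^2d\mu=4\pi\eps$. Therefore $\|a-T'T(a)\|\le\sqrt{4\pi\eps}\,L(a)$.

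$(2)$ Conjugation by $1\otimes w(z)$ sends $\Delta(a)$ to $\Delta(\gamma_t(a))$, where $|t|=2\pi\sqrt\eps\,|z|$. So $\|[1\otimes w(z),\Delta(a)]\|\le2\pi\sqrt\eps\,|z|L(a)$, and it suffices to integrate.
\end{proof}

The next inequality is the main tool of the paper.

\begin{proposition}\label{key}
Let $p/q$ be in lowest terms, $\eps=|\theta-p/q|$, and let $R$ be an integer with $1\le R\le q$ and $4C_0R\sqrt\eps\le1$. Set $\kappa=(1-2C_0R\sqrt\eps)^{-2}$. Then, for $b\in\cl_\theta$ with $0\le b\le1$,
$$\|\Phi_R(b)\|\le\kappa\,\frac{q^2}{R^2}\sum_{g\in q\bz^2}|\hat b(g)|\,e^{-\pi\eps|g|^2/2}+C_0\sqrt\eps\,\big(L(b)+8KR\big).$$
\end{proposition}
\begin{proof}
We apply Lemma \ref{compare} with $\theta'=p/q$. Let first $a=\sum_{g\in Q_R}c_gu_g$. In an irreducible representation of $A_{p/q}$ the elements $u'_g$, $g\in Q_R$, are orthogonal for the Hilbert--Schmidt product and have Hilbert--Schmidt norm $\sqrt q$. Hence $\|T(a)\|\le\sqrt q\,\|a\|_2$. Bernstein's inequality for the trigonometric polynomial $t\mapsto\gamma_t(a)$ gives $L(a)\le2R\|a\|$. By Lemma \ref{compare}$(1)$,
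\begin{equation}\label{nik}
\Big\|\sum_{g\in Q_R}c_gW_g\Big\|^2=\|a\|^2\le\kappa q\sum_{g\in Q_R}|c_g|^2 .
\end{equation}

Now choose an irreducible representation $\pi$ of $A_{p/q}$ on $\bc^q$ and a unit vector $\xi$ such that $\langle\pi(T\Phi_R(b))\xi,\xi\rangle=\|T\Phi_R(b)\|$. Set
$$\rho=(\pi\otimes\id)\circ\Delta,\qquad P=1\otimes P_\Omega,\qquad\zeta_g=\rho(W_g)(\xi\otimes\Omega).$$
For $g\in Q_R$ we have $L(W_g)\le2KR$. Thus $L(\Phi_R(b))\le L(b)+4KR$ and, by Lemma \ref{compare}$(2)$, $\|(1-P)\zeta_g\|\le2C_0\sqrt\eps KR$. Using Lemma \ref{compare}$(1)$ again,
\begin{align*}
\|\Phi_R(b)\|&\le R^{-2}\sum_{g\in Q_R}\langle\rho(b)\zeta_g,\zeta_g\rangle+C_0\sqrt\eps\,(L(b)+4KR)\\
&\le R^{-2}\sum_{g\in Q_R}\langle P\rho(b)P\zeta_g,\zeta_g\rangle+C_0\sqrt\eps\,(L(b)+8KR).
\end{align*}
By \eqref{nik} and duality, $\sum_{g\in Q_R}|\langle\zeta_g,\psi\rangle|^2\le\kappa q\|\psi\|^2$ for every vector $\psi$. Diagonalizing the positive finite rank operator $P\rho(b)P$, we see that the last sum is at most $\kappa q\Tr(P\rho(b)P)$. Finally,
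$$\Tr(P\rho(b)P)=\Tr\pi(T(b))\le q\sum_{g\in q\bz^2}|\hat b(g)|\,e^{-\pi\eps|g|^2/2}.$$
\end{proof}

\subsection{The relative commutant}

For projections which belong to $A_\theta$, statement $(1)$ below is the observation which leads to quadratic irrationals in \cite{Kod,MR}. We need it for projections of $\cm$.

\begin{theorem}\label{commutant}
Let $\theta$ be irrational and $\alpha$ a Lipschitz endomorphism of $A_\theta$.
\begin{itemize}
\item[$(1)$] Every projection $f\in\cn'\cap\cm$ satisfies $\tau(f)\in\co_\theta$. In particular, $\alpha$ is irreducible if $\theta$ is not quadratic.
\item[$(2)$] If $\alpha$ is irreducible, $\tau$ is the only $\beta$-invariant state of $A_\theta$, and $\|\Phi_R(a)-\tau(a)\|\to0$ for all $a\in A_\theta$.
\end{itemize}
\end{theorem}
\begin{proof}
The convergence in $(2)$ follows from the uniqueness of the invariant state, since for any states $\omega_R$ the weak$^*$ limit points of $\omega_R\circ\Phi_R$ are invariant. Let $c=\inf_{p/q}q^2|\theta-p/q|$. We distinguish two cases.

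\smallskip\noindent\emph{The case $c=0$.} Take fractions in lowest terms with $q\to\infty$ and $q^2\eps\to0$, and apply Proposition \ref{key} with $R=q$ to a fixed $b$. Then $\kappa\to1$, the sum tends to $\tau(b)$, and the last term tends to $0$. Hence every invariant state $\omega$ satisfies $\omega(b)\le\tau(b)$. The same holds for $1-b$, so $\omega=\tau$. If $f\in\cn'\cap\cm$ is a non-zero projection, the state $\tau(f\,\cdot)/\tau(f)$ is invariant, and therefore $f=1$. This proves both statements.

\smallskip\noindent\emph{The case $c>0$.} In this part $C$ denotes constants which depend only on $\theta$ and $K$. The convergents of $\theta$ satisfy $cq_n^{-2}\le|\theta-p_n/q_n|\le(q_nq_{n+1})^{-1}$, whence $q_{n+1}\le q_n/c$. Given $R\ge1$ and $0<\delta\le(4C_0)^{-1}$, there is then a convergent with $R/\delta\le q\le R/(c\delta)$, and it satisfies $c\le q^2\eps\le1$. For $b\geq0$ we have $|\hat b(g)|\le\tau(b)$, so the sum in Proposition \ref{key} is at most $\tau(b)\sum_{k\in\bz^2}e^{-\pi c|k|^2/2}$. We obtain
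\begin{equation}\label{allscales}
\|\Phi_R(b)\|\le C\delta^{-2}\tau(b)+C\delta\Big(1+\frac{L(b)}R\Big),\qquad b\in\cl_\theta,\ 0\le b\le1 .
\end{equation}

$(1)$ Let $\phi$ be the standard Gaussian density on $\br^2$ and, for $s\ge1$, set
$$f_s=\int\gamma_{t/s}(f)\,\phi(t)\,dt .$$
Then $f_s\in\cl_\theta$, $0\le f_s\le1$ and $L(f_s)\le Cs$. The path $s\mapsto f_s$ is norm continuous, and $\|f_s-f\|_2\to0$ as $s\to\infty$. If $x\in\alpha(\cl_\theta)$, then $\gamma_t(x)$ commutes with $\gamma_t(f)$, so that
\begin{equation}\label{almostcentral}
\|[x,f_s]\|\le2\int\|x-\gamma_{t/s}(x)\|\,\phi(t)\,dt\le CL(x)/s .
\end{equation}
The element $b_s=f_s-f_s^2$ satisfies $0\le b_s\le 1$, $L(b_s)\le Cs$ and $\tau(b_s)\to0$. By \eqref{almostcentral}, $\|b_s-\Phi_R(b_s)\|\le CR/s$. Taking $R=\lceil\sqrt\delta\,s\rceil$ in \eqref{allscales} we get $\limsup_s\|b_s\|\le C\sqrt\delta$. Since $\delta$ is arbitrary, $\|f_s-f_s^2\|\to0$.

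Let $e\in\cl_\theta$ be a projection and $x_s=\alpha(e)f_s\alpha(e)$. By the above and \eqref{almostcentral}, $\|x_s-x_s^2\|\to0$. For large $s$, the spectral projections $e_s$ of $x_s$ for the interval $(1/2,1]$ form a norm continuous path in $A_\theta$, and $\|e_s-x_s\|\to0$. So $\tau(e_s)$ is a constant element of $\Lambda_\theta$, equal to $\lim_s\tau(x_s)=\tau(\alpha(e)f)$. The functional $a\mapsto\tau(\alpha(a)f)$ is a positive trace on $A_\theta$, hence equals $\tau(f)\tau$. Thus $\tau(f)\tau(e)\in\Lambda_\theta$. Choosing for $e$ the unit and the Powers--Rieffel projection, we get $\tau(f)\in\co_\theta$.

$(2)$ Let $\omega$ be an invariant state. Letting $R\to\infty$ in \eqref{allscales} gives
$$\omega(b)\le C\delta^{-2}\tau(b)+C\delta,$$
and by density this holds for all $b\in A_\theta$ with $0\le b\le1$. Let $a\in A_\theta$ be self-adjoint, with $\|a\|\le1$ and $\tau(a)=0$. By irreducibility $\tau(\Phi_R(a)^2)\to0$, whence
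$$\omega(a)^2=\omega(\Phi_R(a))^2\le\limsup_{R\to\infty}\omega(\Phi_R(a)^2)\le C\delta .$$
Therefore $\omega(a)=0$, and $\omega=\tau$.
\end{proof}

\section{Rigidity of irreducible endomorphisms}\label{sec:irr}

In this section we prove that a smooth irreducible endomorphism is invertible. We do so by following the way in which $W_g$ displaces frequencies. This is measured by the self-adjoint elements
$$Z_j(g):=W_g^*\,d_j(W_g)=W_g^*X_jW_g-X_j\in\cm,$$
which satisfy the cocycle identity $Z_j(g+h)=\beta_h(Z_j(g))+Z_j(h)$. In particular there is a real $2\times2$ matrix $B$ such that $\tau(Z_j(g))=(Bg)_j$. We set $z_j(g):=Z_j(g)-(Bg)_j$.

\begin{lemma}\label{cocycle}
Let $\alpha$ be irreducible. For every $\eta>0$ there are $y_1,y_2\in\cm$ such that
$$\|z_j(g)-y_j+\beta_g(y_j)\|_2\le\eta\,|g|_1,\qquad g\in\bz^2 .$$
In particular $\|z_j(g)\|_2=o(|g|)$. If $\alpha$ is smooth, the same statements hold for the operator norm.
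\end{lemma}
\begin{proof}
We average the identity $z_j(g)+\beta_g(z_j(h))=z_j(h)+\beta_h(z_j(g))$ over $h\in Q_R$. With $y_j=R^{-2}\sum_{h\in Q_R}z_j(h)$, this gives
$$z_j(g)-y_j+\beta_g(y_j)=\Phi_R(z_j(g)).$$
The right-hand side is a cocycle in $g$. So its norm is at most $|g|_1$ times the larger of its norms at the two generators of $\bz^2$. Since $\tau(z_j(g))=0$, these tend to $0$ in $\|\cdot\|_2$ as $R\to\infty$. If $\alpha$ is smooth, then $z_j(g)\in A_\theta$, and they tend to $0$ in operator norm by Theorem \ref{commutant}$(2)$.
\end{proof}

\subsection{The degree}

For diffeomorphisms, the next statement goes back to \cite{CEGJ}.

\begin{proposition}\label{degree}
If $\alpha$ is irreducible, then $\det B=1$.
\end{proposition}
\begin{proof}
Let $e$ be the Powers--Rieffel projection and $E=\alpha(e)$. Put $d^B_j=\sum_kB_{jk}d_k$ and $x_j=\alpha(d^B_je)$, and take $y_j$ as in Lemma \ref{cocycle}. That lemma says that
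$$\|d_jW_g-(Bg)_jW_g-[W_g,y_j]\|_2\le\eta|g|_1 .$$
Summing the Fourier series of $e$, we get $\|d_jE-x_j-[E,y_j]\|_2\le\eta\sum_g|g|_1|\hat e(g)|$. Hence
$$\mathrm{Ch}(E)=\tau\Big(E\,\big[x_1+[E,y_1],\,x_2+[E,y_2]\big]\Big)+O(\eta).$$
The elements $x_j$ and $[E,y_j]$ are off-diagonal with respect to $E$. For an off-diagonal $x$ one has $[E,[E,x]]=x$, and so $\tau(E[x,[E,y]])=-\tau(xy)$ for all $y\in\cm$. Moreover $\tau(E[x_1,x_2])=\det B\cdot\mathrm{Ch}(e)$. Therefore
$$\mathrm{Ch}(\alpha(e))=\det B\cdot\mathrm{Ch}(e)+\tau(\alpha(d^B_2e)y_1)-\tau(\alpha(d^B_1e)y_2)-\tau(\alpha(e)[y_1,y_2])+O(\eta).$$
The same formula holds with $\gamma_t(e)$ in place of $e$, with the same $y_j$ and an error which is uniform in $t$. All the projections $\gamma_t(e)$ and $\alpha(\gamma_t(e))$ have the same trace, hence the same value of $\mathrm{Ch}$.

We now average over $t\in[0,2\pi]^2$. The mean of $d^B_j\gamma_t(e)$ is $0$ and that of $\gamma_t(e)$ is a scalar, so the three terms containing $y_1,y_2$ disappear. Letting $\eta\to0$ we obtain $\mathrm{Ch}(e)=\det B\cdot\mathrm{Ch}(e)$, and $\mathrm{Ch}(e)\ne0$.
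\end{proof}

\subsection{Density of the range}

The following counting argument is of the kind used for the density of Gabor systems \cite{RS}.

\begin{theorem}\label{dense}
Let $\theta$ be irrational and $\alpha$ an irreducible Lipschitz endomorphism of $A_\theta$. Then $\cn=\cm$, that is, $(W_g)_{g\in\bz^2}$ is an orthonormal basis of $\ch$. If there is a conditional expectation of $A_\theta$ onto $\alpha(A_\theta)$, then $\alpha$ is surjective.
\end{theorem}
\begin{proof}
Let $P_r$ be the projection of $\ch$ onto the span of $\{u_h:|h|\le r\}$. Fix $0<\varrho<1$, and let $G_r=\{g\in\bz^2:|Bg|\le\varrho r\}$. By Proposition \ref{degree}, $\#G_r\sim\pi\varrho^2r^2$, while $\Tr P_r\sim\pi r^2$. For $\psi\in\cl_\theta$,
$$\|(X_j-(Bg)_j)W_g\psi\|_2\le\|X_j\psi\|_2+\|z_j(g)\|_2\|\psi\|,$$
which is $o(r)$ uniformly for $g\in G_r$. On the range of $1-P_r$ we have $|X-Bg|\ge(1-\varrho)r$. Therefore
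\begin{equation}\label{loc}
\lim_{r\to\infty}\ \max_{g\in G_r}\|(1-P_r)W_g\psi\|_2=0 ,
\end{equation}
and by density this holds for every $\psi\in\ch$.

Suppose that $\cn\ne\cm$. Using the trace preserving conditional expectation onto $\cn$, we find a non-zero $\xi\in\cm$ orthogonal to $\cn$, with $\|\xi\|\le1$. The vectors $W_g\xi$ are orthogonal to $\cn$, and $\sum_g|\langle\psi,W_g\xi\rangle|^2=\sum_g|\langle\psi\xi^*,W_g\rangle|^2\le\|\psi\|_2^2$. Decomposing $\psi$ along the closure of $\cn$ in $\ch$ and its orthogonal complement, we get
$$\sum_g\big(|\langle\psi,W_g\rangle|^2+|\langle\psi,W_g\xi\rangle|^2\big)\le\|\psi\|_2^2,\qquad\psi\in\ch .$$
We sum this inequality over $\psi=u_h$, $|h|\le r$, and use \eqref{loc}:
$$\Tr P_r\ge\sum_{g\in G_r}\big(\|P_rW_g\|_2^2+\|P_rW_g\xi\|_2^2\big)=\big(1+\|\xi\|_2^2+o(1)\big)\,\#G_r .$$
Thus $1\ge\varrho^2(1+\|\xi\|_2^2)$ for all $\varrho<1$, a contradiction.

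If $\mathcal E$ is a conditional expectation onto $\alpha(A_\theta)$, the state $\tau\circ\mathcal E$ is $\beta$-invariant, so it equals $\tau$ by Theorem \ref{commutant}. For $a\in A_\theta$, the element $a-\mathcal E(a)$ is then orthogonal to all the $W_g$, and vanishes.
\end{proof}

\subsection{Smoothness of the inverse}

It remains to control the coefficients of $u_h$ in the basis $(W_g)$. We adapt to our situation the proof of the minimal velocity estimate of Hunziker, Sigal and Soffer \cite{HSS}.

\begin{proposition}\label{decay}
Let $\alpha$ be smooth and irreducible. For each $h\in\bz^2$, the function $g\mapsto\langle W_g,u_h\rangle$ is rapidly decreasing.
\end{proposition}
\begin{proof}
It suffices to fix one of the four vectors $y=(\pm1,0),(0,\pm1)$ and consider the $g$ with $y\cdot g=|g|_\infty$. Let $\ell(x)=y\cdot B^{-1}x$ and $Y=\ell(X)$. By Lemma \ref{cocycle}, $\|W_k^*[Y,W_k]-y\cdot k\|=o(|k|)$. We may therefore fix a positive integer $m$ such that
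\begin{equation}\label{mourre}
W_k^*[Y,W_k]\ge1\qquad\text{for all }k\in\Sigma:=\{k\in\bz^2:\ y\cdot k\ge m,\ |k|_\infty\le2m\}.
\end{equation}
For $|g|_\infty\ge m$ set $n=\lfloor|g|_\infty/m\rfloor$ and $k_i=\lfloor ig/n\rfloor-\lfloor(i-1)g/n\rfloor$, the integer parts being taken coordinatewise. Then $k_i\in\Sigma$ and $g=k_1+\dots+k_n$. Define vectors of $\ch$ by $\psi_0=1$ and $\psi_i=W_{k_i}\psi_{i-1}$. Thus $Y\psi_0=0$, and $\psi_n=W_g$ up to a phase. Put $Y_i=(Y-i/2)/n$.

Let $\chi,\tilde\chi$ be real smooth functions with compact support in $(-1/4,0)$, such that $\tilde\chi=1$ on the support of $\chi$. Let $F(x)=\int_x^\infty\chi^2$. For $0\le i<n$ and $W=W_{k_{i+1}}$, consider the self-adjoint operator
$$J_i=W^*F(Y_{i+1})W-F(Y_i).$$
We have $F(Y_{i+1})u_k=u_kF\big(Y_i+(\ell(k)-\frac12)/n\big)$ as operators. Expanding $W$ in Fourier series and $F$ by Taylor's formula, we get for every $N\geq2$
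\begin{equation}\label{taylor}
J_i=\sum_{j=1}^{N-1}n^{-j}\,c_j\,F^{(j)}(Y_i)+O(n^{-N}),\qquad
c_j=\frac1{j!}\,W^*\sum_k\big(\ell(k)-\tfrac12\big)^j\,\widehat W(k)\,u_k\in\cl_\theta .
\end{equation}
Here and below the errors are in operator norm. They are uniform in $i$ and $g$, because $\Sigma$ is finite. By \eqref{mourre}, $c_1\ge1/2$.

We use \eqref{taylor} twice. First, $J_i=J_i\tilde\chi(Y_i)+O(n^{-N})$, and so by self-adjointness $J_i=\tilde\chi(Y_i)J_i\tilde\chi(Y_i)+O(n^{-N})$. Second, $F'=-\chi^2$, and the Fourier series of $c_1$ shows that $[\chi(Y_i),c_1]=O(n^{-1})$. Hence $J_i=-n^{-1}\chi(Y_i)c_1\chi(Y_i)+O(n^{-2})$. Together these give
$$J_i\le-\frac1{2n}\chi(Y_i)^2+\frac C{n^2}\tilde\chi(Y_i)^2+\frac C{n^N}.$$
Set $\mu_g(\chi)=n^{-1}\sum_{i<n}\|\chi(Y_i)\psi_i\|_2^2$. We evaluate the last inequality at $\psi_i$ and sum over $i$. The left-hand side telescopes and $F(Y_0)\psi_0=0$, so
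\begin{equation}\label{bootstrap}
\langle F(Y_n)\psi_n,\psi_n\rangle+\tfrac12\mu_g(\chi)\le Cn^{-1}\mu_g(\tilde\chi)+Cn^{1-N}.
\end{equation}
Both terms on the left are non-negative, and $\mu_g(\chi)=O(1)$ for every $\chi$. By induction on $j$, \eqref{bootstrap} gives $\mu_g(\chi)=O(n^{-j})$ for all $j$ and all $\chi$. It follows that $\langle F(Y_n)\psi_n,\psi_n\rangle=O(n^{-j})$ for all $j$.

Choose $\chi$ with $\int\chi^2=1$. As soon as $\ell(h)\le n/4$, the vector $u_h$ is fixed by the positive operator $F(Y_n)$. Then $|\langle W_g,u_h\rangle|^2\le\langle F(Y_n)\psi_n,\psi_n\rangle$, and the claim follows.
\end{proof}

\begin{theorem}\label{main}
Let $\theta$ be irrational. Every smooth irreducible endomorphism of $A_\theta$ is an automorphism with smooth inverse. If $\theta$ is not quadratic, every unital $*$-endomorphism of $\cl_\theta$ is an automorphism.
\end{theorem}
\begin{proof}
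By Theorem \ref{dense}, $u_h=\sum_g\langle u_h,W_g\rangle W_g$ in $\ch$. By Proposition \ref{decay} the coefficients decrease rapidly, so $u_h\in\alpha(\cl_\theta)$. Hence $\alpha$, which is injective by simplicity, is an automorphism of $A_\theta$, and $\alpha^{-1}(u),\alpha^{-1}(v)\in\cl_\theta$. The second statement now follows from Theorem \ref{commutant}$(1)$.
\end{proof}

\begin{remark}
The winding numbers $w\mapsto\tau(w^*d_jw)$ identify $K_1(A_\theta)$ with $\bz^2$, and under this identification $\alpha_*=B$. If $\theta$ is not quadratic, a Lipschitz endomorphism therefore acts on $K_1$ with determinant $1$. Since all integer matrices are realized by continuous endomorphisms \cite{EE,MR}, there are endomorphisms of $A_\theta$ which are not homotopic to any Lipschitz one.
\end{remark}

\section{Spectral triples for tori with real multiplication}

In this section $\theta$ is a quadratic irrational. We refine the construction of \cite{Kod,MR} so as to obtain a locally isometric self-covering, and then carry out for it the procedure of \cite{AGI}.

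\subsection{The self-covering associated with Pell's equation}

\begin{definition}
Let $\theta',\theta''$ be irrational. A \emph{sheet} with matrix $B$ is a $*$-homomorphism $\varphi:\cl_{\theta'}\to M_k(\cl_{\theta''})$ for which there are self-adjoint $h_1,h_2\in M_k(\cl_{\theta''})$ with
$$d_j\varphi(u_g)+[h_j,\varphi(u_g)]=(Bg)_j\,\varphi(u_g),\qquad g\in\bz^2 .$$
Its \emph{size} is $(\Tr\otimes\tau)(\varphi(1))$.
\end{definition}

If $(\varphi,h,B)$ and $(\varphi',h',B')$ are composable sheets, then $\varphi'\circ\varphi$ is a sheet with matrix $B'B$, the self-adjoint elements being $h'_j+\sum_kB'_{jk}\varphi'(h_k)$. Sizes multiply, by uniqueness of the trace. We use three kinds of sheets.

\begin{itemize}
\item[(a)] For $k\ge1$, let $e_{ij}$, $0\le i,j<k$, be matrix units. The formulas
$$u\mapsto\sum_{j<k-1}e_{j+1,j}+e_{0,k-1}u,\qquad v\mapsto\sum_je^{-2\pi ij\theta}e_{jj}v$$
define a sheet $\cl_\theta\to M_k(\cl_{k\theta})$ of size $k$ and matrix $\diag(1/k,1)$, with $h_1=\sum_j(j/k)e_{jj}$ and $h_2=0$.
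\item[(b)] Let $M$ be an integer matrix with determinant $m\ne0$, and $n\in\bz$. Sending the two generators to the monomials indexed by the columns of $M$, we get a sheet $\cl_{m\theta'+n}\to\cl_{\theta'}$ of size $1$ and matrix $M$.
\item[(c)] Let $\theta'=(a\theta+b)/(c\theta+d)$, where $a,b,c,d\in\bz$, $ad-bc=1$ and $c\theta+d>0$. The Heisenberg module of trace $c\theta+d$ over $\cl_\theta$ has endomorphism algebra $\cl_{\theta'}$, and its standard Hermitian connection induces on $\cl_{\theta'}$ the canonical derivations divided by $c\theta+d$ \cite{Con,CR,PS}. Write the module as $f\cl_\theta^k$ and the connection as $fd_j+h_j$. We get a sheet $\cl_{\theta'}\to M_k(\cl_\theta)$ of size $c\theta+d$ and matrix $(c\theta+d)^{-1}I$, with self-adjoint elements $h_j+[f,d_jf]$.
\end{itemize}

Let $\nu$ be the discriminant of an integer quadratic equation $a_2\theta^2+a_1\theta+a_0=0$. Then $\sqrt\nu=|2a_2\theta+a_1|\in\co_\theta$. Choose positive integers $r,s$ with $r^2-\nu s^2=1$, and set $\lambda=r+s\sqrt\nu>1$. From now on $D$ is the operator \eqref{dirac} for this value of $\nu$, and endomorphisms of $A_\theta$ act entrywise on $A_\theta\otimes M_2(\bc)$.

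\begin{proposition}\label{pell}
There are a smooth non-surjective endomorphism $\alpha$ of $A_\theta$, a self-adjoint $h\in\cl_\theta\otimes M_2(\bc)$, and a unitary $S\in\cl_\theta\otimes M_2(\bc)$ commuting with $\alpha(A_\theta)\otimes1$, such that
$$[D+h,\alpha(a)]=\lambda\,S\,\alpha([D,a])\,S^*,\qquad a\in\cl_\theta .$$
\end{proposition}
\begin{proof}
Let $0<x\in\co_\theta$. Write $x=k(c\theta+d)$ with $k\geq1$ and $c,d$ coprime, and choose $\theta'$ as in (c). Since $\Lambda_\theta=(c\theta+d)\Lambda_{\theta'}$, the condition $x\theta\in\Lambda_\theta$ means that $k\theta=m\theta'+n$ for some integers $m\ne0$ and $n$. Moreover $|km|=[\Lambda_\theta:x\Lambda_\theta]$, which is the absolute value of the field norm of $x$. Composing (a), (b) and (c), we get a sheet from $\cl_\theta$ to matrices over $\cl_\theta$, of size $x$ and matrix $x^{-1}M\diag(1,k)$. Here $M$ is any integer matrix with determinant $m$.

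For $x_1=\lambda^{-1}=r-s\sqrt\nu$ we have $|km|=1$, and we take $M=\diag(1,m)$. For $x_2=\sqrt\nu\,\lambda^{-1}$ we have $|km|=\nu$, and we take $M=\left(\begin{smallmatrix}0&-m\\1&0\end{smallmatrix}\right)$. This gives sheets $\varphi_1,\varphi_2$ with matrices
$$B_1=\lambda\begin{pmatrix}1&0\\0&\pm1\end{pmatrix},\qquad
B_2=\frac{\lambda}{\sqrt\nu}\begin{pmatrix}0&\pm\nu\\1&0\end{pmatrix}.$$
Both matrices $\lambda^{-1}B_i$ preserve the form $g_1^2+\nu g_2^2$. Every orthogonal transformation of the plane spanned by $\eps_1,\eps_2$ is a unitary conjugation. So, setting $\mathsf c(g)=g_1\eps_1+\sqrt\nu\,g_2\eps_2$, there are unitaries $s_i\in M_2(\bc)$ with $\mathsf c(B_ig)=\lambda s_i\mathsf c(g)s_i^*$.

Let $\varphi$ be the direct sum of $r$ copies of $\varphi_1$ and $s$ copies of $\varphi_2$, and let $h'_j$ be the direct sum of the corresponding self-adjoint elements. The trace of $\varphi(1)$ is $rx_1+sx_2=1$. Hence there is a column $w$ over $\cl_\theta$ with $w^*w=1$ and $ww^*=\varphi(1)$. Then $\alpha=w^*\varphi(\cdot)w$ is a smooth unital endomorphism. The two groups of summands give non-zero projections $p_1,p_2\in\cl_\theta$ with sum $1$ which commute with its range, so $\alpha$ is not surjective. With $h_j=w^*h'_jw+w^*d_jw$ we have
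$$d_j\alpha(u_g)+[h_j,\alpha(u_g)]=\sum_{i=1,2}(B_ig)_j\,p_i\,\alpha(u_g).$$
Since $[D,u_g]=u_g\otimes\mathsf c(g)$, the statement holds with $h=h_1\otimes\eps_1+\sqrt\nu\,h_2\otimes\eps_2$ and $S=\sum_ip_i\otimes s_i$.
\end{proof}

\begin{corollary}
Let $\theta\in\br$. The algebra $\cl_\theta$ has an injective, non-surjective, unital $*$-endomorphism if and only if $\theta$ is rational or quadratic.
\end{corollary}
\begin{proof}
For $\theta=p/q$ take $u\mapsto u^{q+1}$, $v\mapsto v^{q+1}$. The other cases are Proposition \ref{pell} and Theorem \ref{main}.
\end{proof}

\subsection{The solenoid and the crossed product}

Let $\alpha$ be as in Proposition \ref{pell}. Denote by $A_\infty$ the inductive limit of $A_\theta\xrightarrow{\alpha}A_\theta\xrightarrow{\alpha}\cdots$, with canonical maps $\iota_n$, and set $\cl_\infty=\bigcup_n\iota_n(\cl_\theta)$. The endomorphism induces an automorphism $\alpha_\infty$ of $A_\infty$, with $\alpha_\infty^{-1}\circ\iota_n=\iota_{n+1}$.

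The crossed product $A_\theta\rtimes_\alpha\bn$ of \cite{AGI} is the universal $C^*$-algebra generated by $A_\theta$ and an isometry $t$ such that $\alpha(a)t=ta$ and every $t^kt^{*k}$ commutes with $A_\theta$. It is proved in \cite[Section 3.2]{AGI} that a semifinite spectral triple of dimension $d$ on $A_\infty$ gives one of dimension $d+1$ on $A_\theta\rtimes_\alpha\bn$, provided that $\alpha_\infty$ is Lip-semibounded. This means that $\alpha_\infty(\cl_\infty)\subset\cl_\infty$ and $\sup_{k\ge0}\|[D_\infty,\alpha_\infty^{-k}(a)]\|<\infty$ for all $a\in\cl_\infty$.

Let $\Psi(x)=S\alpha(x)S^*$. This is an endomorphism of $A_\theta\otimes M_2(\bc)$ which agrees with $\alpha$ on $A_\theta\otimes1$. On the $n$-th copy of $A_\theta$ we use the Dirac operator
$$D_n=\lambda^{-n}D+V_n,\qquad V_0=0,\quad V_{n+1}=\lambda^{-n-1}h+\Psi(V_n).$$
Then $\|V_n\|\le c_0:=\|h\|/(\lambda-1)$, and Proposition \ref{pell} gives
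\begin{equation}\label{isometric}
[D_{n+1},\alpha(a)]=\Psi([D_n,a]),\qquad a\in\cl_\theta .
\end{equation}
The Lipschitz seminorms are thus compatible with the connecting maps, which is the local isometry required in \cite{AGI}.

\begin{theorem}\label{triple}
There is a semifinite spectral triple $(\cl_\infty,\ch_\infty,D_\infty;\cm_\infty,\tau_\infty)$ of dimension $2$ on $A_\infty$ such that
$$\|[D_\infty,\iota_n(a)]\|=\|[D_n,a]\|,\qquad a\in\cl_\theta,\ n\in\bn .$$
The automorphism $\alpha_\infty$ is Lip-semibounded, so that $A_\theta\rtimes_\alpha\bn$ carries a semifinite spectral triple of dimension $3$.
\end{theorem}
\begin{proof}
Let $\mathfrak B=\ell^\infty(\bn,\cb(\ch\otimes\bc^2))$, and let $\mathfrak J$ be the $*$-ideal of the sequences $(x_n)$ for which the rank of $x_n$ is $O(\lambda^{2n})$. For a free ultrafilter $\mathcal U$, the functional $\lim_{\mathcal U}\lambda^{-2n}\Tr x_n$ is a positive trace on $\mathfrak J$. Modulo its null space, $\mathfrak J$ is a Hilbert algebra. Let $\ck$ be its completion and $\mathcal R$ its left von Neumann algebra, with the canonical normal semifinite faithful trace $\tau_\infty$ \cite{DixVN}. Left multiplication gives a representation $\pi:\mathfrak B\to\mathcal R$, which vanishes on finitely supported sequences.

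Let $\ch_\infty=e\ck$, with $e\in\mathcal R$, be the essential space of the representation $F\mapsto\pi((F(D_n))_n)$ of $C_0(\br)$. On $\ch_\infty$ this representation is the functional calculus of a self-adjoint operator $D_\infty$ affiliated with $\cm_\infty=e\mathcal Re$. The domain of $D_\infty$ is the range of $G=\pi(((D_n+i)^{-1})_n)$.

The number of eigenvalues of $D$ in $[-T,T]$ is asymptotic to $2\pi T^2/\sqrt\nu$. The eigenvalues of $|D_n|$, in increasing order, differ from those of $\lambda^{-n}|D|$ by at most $c_0$. Hence $(F(D_n))_n\in\mathfrak J$ for $F\in C_c(\br)$, and
$$\tau_\infty\big(1_{[-T,T]}(D_\infty)\big)\sim2\pi T^2/\sqrt\nu,\qquad T\to\infty .$$
So $e\ne0$, the resolvent of $D_\infty$ is $\tau_\infty$-compact, and the dimension is $2$.

For $x\in A_\theta\otimes M_2(\bc)$ set $j_m(x)=\pi((\Psi^{n-m}(x))_{n\ge m})$, the first $m$ terms being zero. We claim that $j_m(x)$ commutes with $e$. It is enough to consider smooth $x$. By \eqref{isometric} and the bound on $V_n$, we have $L(\alpha^n(a))=O(\lambda^n)$ for $a\in\cl_\theta$. Since $\Psi^n(x)$ is the conjugate of $\alpha^n(x)$ by $S\alpha(S)\cdots\alpha^{n-1}(S)$, it follows that $\|[X_j,\Psi^n(x)]\|=O(\lambda^n)$. The graph norm of $D_n$ is equivalent, uniformly in $n$, to $\|\psi\|+\lambda^{-n}\sum_j\|X_j\psi\|$. Hence the sequence $y_n=(D_n+i)\Psi^{n-m}(x)(D_n+i)^{-1}$ is bounded, and $j_m(x)G=G\pi(y)$. So $j_m(x)$ preserves the domain of $D_\infty$ and its closure $\ch_\infty$. The same holds for $x^*$, which proves the claim.

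Thus $x\mapsto ej_m(x)$ is a unital $*$-homomorphism of the simple algebra $A_\theta\otimes M_2(\bc)$ into $\cm_\infty$, and is therefore isometric. Since $j_{m+1}\circ\Psi=j_m$, the maps $\iota_m(a)\mapsto ej_m(a)$ define a faithful representation of $A_\infty$. For $a\in\cl_\theta$, equation \eqref{isometric} gives
$$j_m(a)\,G=G\,\big(j_m(a)+j_m([D_m,a])\,G\big).$$
This says that $[D_\infty,\iota_m(a)]=ej_m([D_m,a])\in\cm_\infty$, and the equality of norms follows. If a separable Hilbert space is wanted, one may replace $\cm_\infty$ with the subalgebra generated by $A_\infty$ and the spectral projections of $D_\infty$, in its standard representation.

Finally, for all $k\ge0$,
$$\|[D_\infty,\alpha_\infty^{-k}(\iota_m(a))]\|=\|[D_{m+k},a]\|\le\|[D,a]\|+2c_0\|a\| .$$
So $\alpha_\infty$ is Lip-semibounded, and the result of \cite{AGI} recalled above applies.
\end{proof}

\end{document}
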